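\documentclass{amsart}

\usepackage[margin=95pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ou}{\overline{u}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Five-term $S$-unit equations by induction]{Effective five-term $S$-unit equations: a short proof by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bajpai and Bennett that five-term $S$-unit equations can be solved effectively when $|S|\le 3$. The resulting bound is linear in the logarithmic heights of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a number field $K$ and a finite set $S$ of its places that includes the archimedean ones, and write $U_S$ for the group of $S$-units. Given $a_1,\ldots,a_n\in K^\times$, consider the equation
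\begin{equation}\label{eq}
a_1u_1+\cdots+a_nu_n=0,\qquad u_1,\ldots,u_n\in U_S .
\end{equation}
A solution is \emph{nondegenerate} if no nonempty proper subsum of the left side vanishes. Solutions may be multiplied by any $S$-unit, so we measure $\ou=(u_1,\ldots,u_n)$ by its logarithmic height $h(\ou)$ as a point of projective space. By the Subspace Theorem, the nondegenerate solutions have bounded height, but this method gives no way to compute a bound. The book of Evertse and Gy\H{o}ry \cite{EG} describes the theory and its many applications.

For $n=3$, linear forms in logarithms give an effective bound for every $S$. Vojta \cite{Voj} treated $n=4$ when $|S|\le3$. He showed that at each place the three largest terms are close in size, so that one term is large at every place, and he then applied the product formula. Bajpai and Bennett reached $n=5$ in the following result \cite[Theorem 1]{BB}, which is the basis of their explicit answer to a question of D.~J.~Newman.

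\begin{theorem}[Bajpai and Bennett]\label{main}
Suppose that $|S|\le 3$ and $n=5$. Then the solutions of \eqref{eq} with $a_iu_i+a_ju_j\ne0$ for all $i\neq j$ have height bounded by an effectively computable constant depending only on $K$, $S$ and $a_1,\ldots,a_5$.
\end{theorem}

Their proof has two stages. In the first, either some term is large at all three places, or two terms are close in size everywhere. Two such terms are \emph{matched}, that is, combined into one term whose coefficient is estimated by means of a well-conditioned basis of $U_S$. In the second stage, Vojta's argument is adapted to the resulting four-term equation, whose coefficients now vary with the solution.

The point of this note is that one step suffices. For each of $n=3,4,5$ and for arbitrary coefficients, there is \emph{always} a pair to match, because among three triples in a set of at most five elements, some two have a pair in common. We can therefore keep matching until two terms remain, when there is nothing left to prove. The four-term argument, the case of a term large at every place, and the computation with a basis of $U_S$ all disappear. To run the induction, we prove a stronger statement.

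\begin{theorem}\label{linear}
Suppose that $|S|\le3$ and $2\le n\le5$. There is an effectively computable constant $C_n$, depending only on $K$, $S$ and $n$, such that for all $a_1,\ldots,a_n\in K^\times$, every nondegenerate solution of \eqref{eq} satisfies
\[
h(\ou)\le C_nA,\qquad\text{where } A=1+\max_i h(a_i).
\]
\end{theorem}

This contains Theorem \ref{main}. Indeed, when $n=5$, a vanishing proper subsum or its complement has at most two terms, and a single term cannot vanish. It also contains the variant used in \cite{BB} for Newman's problem, in which the coefficients may vary subject to $A\ll 1+\log h(\ou)$.

The ingredients of the proof come from earlier work. The comparison of the three largest terms is due to Vojta, and matching is due to Bajpai and Bennett, whose pigeonhole argument we recast. The formula we use for the matched coefficient appears in Bajpai's paper on norm-form equations \cite{Baj}. Bajpai and Bugeaud \cite{BBu} combined matching with the Baker--Feldman refinement of linear forms in logarithms to get linear bounds for such equations, and the same refinement is responsible for the linearity here. Our contribution is the uniform Lemma \ref{pair} and the induction based on it.

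Section \ref{five} contains the whole proof. Its only input beyond elementary properties of heights is one classical inequality for two terms. In Section \ref{remarks} we check that the argument also proves Theorem \ref{main} from exactly the estimates for logarithms used in \cite{BB}.

\section{Equations with at most five terms}\label{five}

\subsection{Preliminaries}

We normalize absolute values as in \cite{BG}. With $D=[K:\Q]$, we put $|x|_v=|\sigma(x)|^{[K_v:\R]/D}$ if $v$ comes from an embedding $\sigma\colon K\to\C$, and $|p|_v=p^{-[K_v:\Q_p]/D}$ if $v$ lies above the prime $p$. Each $|\cdot|_v$ satisfies the triangle inequality, and the product formula holds. The heights are
\[
h(x)=\sum_v\log\max\{1,|x|_v\},\qquad h(\ou)=\sum_v\log\max_i|u_i|_v .
\]
(The projective height in \cite{BB} is $D$ times ours.) For $x,y\in K^\times$ we have the standard relations
\[
h(x^{\pm1}y)\le h(x)+h(y),\qquad h(x+y)\le h(x)+h(y)+\log2,\qquad h(x)=\tfrac12\sum_v\bigl|\log|x|_v\bigr|,
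\]
as well as $|x|_v\le e^{h(x)}$. The product formula and a place-by-place comparison give
\begin{equation}\label{drop}
h(u_i/u_j)\le h(\ou)\le h(u_1,\ldots,u_{n-1})+h(u_n/u_{n-1}).
\end{equation}

We use the following basic theorem of effective Diophantine approximation. It is due to Baker \cite{Bak} for archimedean places and to Yu \cite{Yu90} for the others. We quote it in the form given in \cite[Theorem 1.1]{CDT}; see also \cite[\S5.4]{BG}.

\begin{theorem}[Baker, Yu]\label{baker}
Let $v$ be a place of $K$, let $\Gamma$ be a finitely generated subgroup of $K^\times$, and let $\delta>0$. There is an effectively computable constant $c_0=c_0(K,v,\Gamma,\delta)$ such that, for all $\alpha\in K^\times$ and $\gamma\in\Gamma$,
\[
|1-\alpha\gamma|_v\le e^{-\delta h(\gamma)}\quad\Longrightarrow\quad h(\gamma)\le c_0\bigl(1+h(\alpha)\bigr).
\]
\end{theorem}

We take $\Gamma=U_S$, for which generators can be computed from $K$ and $S$. The next lemma supplies a pair of terms to match. As in Theorem \ref{linear}, we write $A=1+\max_ih(a_i)$, so that $h(a_i/a_j)\le 2A-2$.

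\begin{lemma}\label{pair}
Let $|S|=3$, $3\le n\le5$ and $\eps>0$. There is an effectively computable constant $c=c(K,S,\eps)$ such that every solution of \eqref{eq} satisfies
\[
h(u_i/u_j)\le\eps h(\ou)+cA\qquad\text{for some } i\ne j .
\]
\end{lemma}

\begin{proof}
Let $c_0$ be a constant for which Theorem \ref{baker} holds with $\Gamma=U_S$ and $\delta=\eps/2$ at all $v\in S$, and put $c=\max\{2c_0,4\}$. We may assume that $h(u_i/u_j)>2c_0A$ for all $i\ne j$, since otherwise we are done. Theorem \ref{baker}, with $\alpha=-a_j/a_i$ and $\gamma=u_j/u_i$, together with \eqref{drop}, then gives
\begin{equation}\label{lower}
\left|1+\frac{a_ju_j}{a_iu_i}\right|_v>e^{-\eps h(\ou)/2}\qquad(v\in S,\ i\ne j).
\end{equation}

For $v\in S$, let $T_v=\{i,j,k\}$ index three largest units at $v$, with $|u_i|_v\ge|u_j|_v\ge|u_k|_v$. Dividing \eqref{eq} by $a_iu_i$, we get
\[
e^{-\eps h(\ou)/2}<\Biggl|\,\sum_{l\ne i,j}\frac{a_lu_l}{a_iu_i}\Biggr|_v\le3e^{2A-2}\,|u_k/u_i|_v\le e^{2A}\,|u_k/u_i|_v .
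\]
Hence, with $E=\eps h(\ou)/2+2A$,
\[
\bigl|\log|u_l/u_m|_v\bigr|\le E\qquad\text{for all } l,m\in T_v .
\]

Two of the three triples $T_v$ share two indices $l\ne m$, for otherwise their union would have at least $3+2+1=6$ elements. Thus the $S$-unit $z=u_l/u_m$ satisfies $\bigl|\log|z|_v\bigr|\le E$ at two places of $S$. By the product formula, $\bigl|\log|z|_v\bigr|\le2E$ at the third. Therefore
\[
h(z)\le\tfrac12(E+E+2E)=\eps h(\ou)+4A. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{linear}}

After enlarging $S$, we may assume that $|S|=3$. We use induction on $n$. If $n=2$, then $h(\ou)=h(a_1/a_2)\le2A$, so we may take $C_2=2$.

Let $3\le n\le5$, and apply Lemma \ref{pair} with $\eps=1/(2C_{n-1}+2)$. After renumbering, $z=u_n/u_{n-1}$ satisfies $h(z)\le\eps h(\ou)+cA$. Rewrite \eqref{eq} as
\[
a_1u_1+\cdots+a_{n-2}u_{n-2}+(a_{n-1}+a_nz)\,u_{n-1}=0 .
\]
Every nonempty proper subsum of this equation is a nonempty proper subsum of \eqref{eq}. So its coefficients are nonzero, and $(u_1,\ldots,u_{n-1})$ is a nondegenerate solution. Since
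\[
1+h(a_{n-1}+a_nz)\le 1+2(A-1)+h(z)+\log 2\le 2A+h(z),
\]
the induction hypothesis and \eqref{drop} give
\[
h(\ou)\le C_{n-1}\bigl(2A+h(z)\bigr)+h(z)\le\tfrac12h(\ou)+\bigl(2C_{n-1}+(C_{n-1}+1)c\bigr)A .
\]
Thus $h(\ou)\le C_nA$ with $C_n=4C_{n-1}+2(C_{n-1}+1)c$. This proves Theorem \ref{linear}, and with it Theorem \ref{main}. \qed

\section{Concluding remarks}\label{remarks}

Theorem \ref{baker} can itself be proved using linear forms in only two logarithms \cite{BiBu,Bu}; other proofs are discussed in \cite{CDT}. Consequently Theorem \ref{main} needs no estimate for three or more logarithms.

The brevity of the argument does not depend on this choice of input, however. Applied to $\alpha$ and a fixed set of generators of $U_S$, the estimates of Matveev \cite{Mat} and Yu \cite{Yu98} used in \cite{BB} give
\[
-\log|1-\alpha\gamma|_v\ll\bigl(1+h(\alpha)\bigr)\log\bigl(3+h(\gamma)\bigr)\qquad(v\in S,\ \alpha\in K^\times,\ \gamma\in U_S,\ \alpha\gamma\ne1),
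\]
with an effective constant depending only on $K$ and $S$. Put $L=\log(3+h(\ou))$. For a nondegenerate solution, this inequality yields \eqref{lower} with $O(AL)$ in place of $\eps h(\ou)/2$, and the rest of the proof of Lemma \ref{pair} produces a pair with $h(u_i/u_j)\ll AL$. Each matching then replaces $A$ by $O(AL)$ and does not increase $L$. The same induction gives $h(\ou)\ll AL^{n-2}$, which again proves Theorem \ref{main}.

The linear dependence on $A$ in Theorem \ref{linear} is best possible whenever $U_S$ is infinite. For any $u\in U_S$, the coefficients $(u^{-1},1,1,1,-4)$ admit the nondegenerate solution $(u,1,1,1,1)$, of height $h(u)$. Finally, the proof shows why the method stops at five terms. For $n=6$, no two of the triples $\{1,2,3\}$, $\{3,4,5\}$ and $\{5,6,1\}$ have a pair in common.

\end{document}
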